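\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\overline{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\CR}{\mathbf{CR}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\GC}{\mathbf{GC}}

\begin{document}

\title{The F-conjecture holds for cross-ratio divisors on $\overline{M}_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture is now known to be false for large $n$. We prove that
it is true, for every $n$ and in every characteristic, for all linear
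combinations of divisors pulled back to $\overline{M}_{0,n}$ from
$\overline{M}_{0,5}$. It remains true after adding any nonnegative
combination of pulled-back $\psi$, $\kappa$ and hyperelliptic Hodge
classes. The divisors obtained in this way form a full-dimensional cone.

As applications, we find all homogeneous linear inequalities among the
degrees of the cross-ratios in a family of stable rational curves, and
we show that F-curves decide when one product of forgetful maps
contracts everything contracted by another.
\end{abstract}

\maketitle

\section{Introduction}

The one-dimensional boundary strata of the moduli space $\M_{0,n}$ are
called F-curves, and a divisor with nonnegative degree on all of them
is called F-nef. The F-conjecture of Fulton and of
Gibney--Keel--Morrison \cite{GKM} predicted that every F-nef divisor is
nef. Keel and McKernan proved this for $n\le7$ \cite{KM}, and Fedorchuk
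and Mellit proved it for $n=8$ by a large computation \cite{FM}.
Alexeev has recently disproved it for large $n$ in every characteristic
\cite{Ale0,Alep}. One would therefore like to know which parts of the
nef cone are still governed by F-curves for all $n$.

Alexeev and Swinarski \cite{AS} studied the nef cone through the line
bundles $L_{\x}$ pulled back from the quotients
$(\Pro^1)^n/\!/_{\x}SL(2)$. These generate the \emph{GIT cone} $\GC$,
which they showed is smaller than the nef cone for $n\ge6$. The
simplest $L_{\x}$ have weight $\frac12$ on a set $T$ of four markings
and weight zero elsewhere. Such a bundle is the class $H_T$ of a fiber
of the cross-ratio map $\M_{0,n}\to\M_{0,T}\cong\Pro^1$. In this paper
we allow the $H_T$ to have coefficients of either sign. We call their
linear span the space of \emph{cross-ratio divisors} and denote it
$\CR_n$. It has dimension $\binom n4$, it contains ample divisors, and
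it contains every divisor pulled back from $\M_{0,5}$.

Our main result, Theorem~\ref{main}, says that \emph{a cross-ratio
divisor is nef if and only if it is F-nef}, and gives the corresponding
criterion for ampleness. In fact we prove this on a larger cone $\W_n$.
It is obtained by adding to $\CR_n$ all nonnegative combinations of the
$\psi$ classes, the class $\kappa$ and the hyperelliptic Hodge class,
pulled back along arbitrary forgetful maps. The cone $\W_n$ has
nonempty interior in $N^1(\M_{0,n})$. Only the sum is assumed to be
F-nef, not its cross-ratio part.

The proof is short, and it rests on one identity. To each boundary
divisor $\Delta_S$ we attach a positive combination $\Gamma_S$ of
F-curves, by cutting each of $S$ and $S^c$ in two at random. In
Section~\ref{effective} we show that
\[
D\equiv\sum_S (D\cdot\Gamma_S)\,\Delta_S \qquad\text{for all } D\in\CR_n,
\]
and that for $D\in\W_n$ the left side exceeds the right side by an
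effective boundary divisor.

In Section~\ref{nefsection} we deduce the theorem and two applications.
The image of the cone of curves under the embedding
$\M_{0,n}\subset(\Pro^1)^{\binom n4}$ is generated by F-curves
(Corollary~\ref{degrees}). In particular it is polyhedral and
independent of the characteristic. And the contractions given by
products of forgetful maps, which Castravet and Tevelev used to
construct rigid curves \cite{CT}, are classified by the F-curves they
contract (Corollary~\ref{contractions}). In Section~\ref{further} we
obtain semiample divisors from triangulated $3$-manifolds. For every
$n\ge8$ these include explicit extremal rays of the nef cone outside
$\GC$.

We do not describe the whole nef cone, and we prove semiampleness only
in a special case.

\textit{Remark.} The closest earlier result valid for all $n$ is the
F-conjecture for divisors $K+\sum a_S\Delta_S$ with $0\le a_S\le1$ in
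characteristic zero, due to Keel--McKernan and Farkas--Gibney
\cite{KM,FG}. For large $n$ it applies to no nonzero F-nef cross-ratio
divisor (Section~\ref{lc}). Proving nefness by finding an effective
boundary expression on every stratum is a standard strategy
\cite{GKM,Fed,FM}. It cannot succeed for all divisors, by Pixton's
example \cite{Pix}. Averaged boundary expressions were used for small
$n$ by Farkas and Gibney \cite{FG}. The treatment of F-curves as
four-colorings, and of their positive combinations as measures on
colorings, is central to \cite{Ale0}.

\section{The divisors and their degrees on F-curves}

We work over an algebraically closed field of any characteristic.
Divisors have real coefficients unless we say otherwise, and
$[n]=\{1,\dots,n\}$. A \emph{split} is an unordered partition
$[n]=S\sqcup S^c$ with $|S|,|S^c|\ge2$. It determines a boundary
divisor $\Delta_S=\Delta_{S^c}$, and $\sum_S$ always denotes a sum over
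splits, each counted once. An \emph{effective boundary} is a class of
the form $\sum_S b_S\Delta_S$ with all $b_S\ge0$.

A partition $[n]=a\sqcup b\sqcup c\sqcup d$ determines an F-curve class
$F_{a,b,c,d}$. We set $F_{a,b,c,d}=0$ if one of the parts is empty. For
$U\subset[n]$ with $|U|\ge4$, let $\pi_U:\M_{0,n}\to\M_{0,U}$ forget
the markings outside $U$. We use the following standard facts
\cite{Keel,KM,AC}.
\begin{enumerate}
\item The Picard number of $\M_{0,n}$ is $2^{n-1}-\binom n2-1$, and a
divisor class is determined by its degrees on F-curves.
\item $\Delta_S\cdot F_{a,b,c,d}$ is $1$ if $S$ is a union of two
parts, $-1$ if $S$ or $S^c$ is a part, and $0$ otherwise. Also
$\psi_i\cdot F_{a,b,c,d}$ is $1$ if $\{i\}$ is a part, and $0$
otherwise.
\item $\pi_{U*}F_{a,b,c,d}=F_{a\cap U,\,b\cap U,\,c\cap U,\,d\cap U}$.
The pullback $\pi_U^*\Delta_R$ is the sum of the $\Delta_S$ over the
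splits that induce $R\sqcup(U\setminus R)$ on $U$.
\item For distinct $i,j,k$, the class $\psi_i$ is the sum of the
$\Delta_S$ over the splits that separate $i$ from $\{j,k\}$.
\end{enumerate}

On $\M_{0,t}$ put
\[
\kappa=\sum_i\psi_i-\sum_S\Delta_S,\qquad
\lambda=\frac14\Big(\sum_i\psi_i-\sum_{|S|\text{ odd}}\Delta_S\Big),
\]
where $\lambda$ is defined only for even $t$. Thus
$\kappa\equiv K+\Delta$. The class $\lambda$ is twice the pullback of
the hyperelliptic Hodge class, and is also the $\mathfrak{sl}_2$ level
one conformal block divisor \cite{Fakh}. We use only its definition.

Write $s=|S|$ and $r=t-s$. Averaging (4) over $j,k$ gives the first
formula below, in which $S$ is the side not containing $i$. The other
two follow from it.
\begin{align}
\psi_i&\equiv\sum_S\frac{s(s-1)}{(t-1)(t-2)}\,\Delta_S,\label{psi}\\
\kappa&\equiv\sum_S\frac{(s-1)(r-1)}{t-1}\,\Delta_S,\label{kappa}\\
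\lambda&\equiv\sum_{s\text{ even}}\frac{sr}{4(t-1)}\,\Delta_S
 +\sum_{s\text{ odd}}\frac{(s-1)(r-1)}{4(t-1)}\,\Delta_S.\label{lambda}
\end{align}

\begin{definition}
For $U\subset[n]$ and $i\in U$, put
\[
\kappa_U=\pi_U^*\kappa,\qquad \psi_{U,i}=\pi_U^*\psi_i,\qquad
\lambda_U=\pi_U^*\lambda\quad(|U|\text{ even}).
\]
We set these classes equal to zero if $|U|<4$. If $|T|=4$, then
$\kappa_T$, $\psi_{T,i}$ and $\lambda_T$ coincide, and we denote them
$H_T$.

Let $\CR_n$ be the linear span of the $H_T$. Let $\W_n$ be the convex
cone generated by the subspace $\CR_n$ and all the classes $\kappa_U$,
$\psi_{U,i}$ and $\lambda_U$.
\end{definition}

\begin{lemma}\label{degree lemma}
Each of these classes has degree $0$ or $1$ on $F_{a,b,c,d}$. The
degree is $1$ exactly in the following cases:
\begin{itemize}
\item for $\kappa_U$, when all four parts meet $U$;
\item for $\psi_{U,i}$, when all four parts meet $U$ and $i$ is the only
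element of $U$ in its part;
\item for $\lambda_U$, when all four parts meet $U$ in an odd number of
elements.
\end{itemize}
\end{lemma}

\begin{proof}
By (3) we may assume $U=[n]$, and then we apply (2). The degree of
$\kappa$ is $4-3$. The degree of $4\lambda$ is the number of odd parts
minus the number of odd sets among $a\cup b$, $a\cup c$, $a\cup d$.
This is $4-0$, $2-2$ or $0-0$, according as four, two or no parts are
odd.
\end{proof}

We call a four-element set $T$ \emph{rainbow} for a partition if it
meets all four parts. Thus
\[
\Big(\sum_T c_TH_T\Big)\cdot F_{a,b,c,d}=\sum_{T\text{ rainbow}}c_T .
\]

\subsection{The size of $\CR_n$ and $\W_n$}
The basis in the next lemma is due to Fakhruddin \cite{Fakh}. We
include a proof because we also need the second statement.

\begin{lemma}\label{basis}
The classes $\lambda_U$, with $|U|\ge4$ even, form a basis of
$N^1(\M_{0,n})$. Let $i\ne j$. A divisor $D=\sum c_U\lambda_U$ has
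degree zero on all F-curves having $\{i\}$ and $\{j\}$ as parts if and
only if $c_U=0$ for all $U\supset\{i,j\}$.
\end{lemma}

\begin{proof}
Put $R=[n]\setminus\{i,j\}$. For every $a\subset R$, including
$a=\emptyset$ and $a=R$, Lemma~\ref{degree lemma} gives
\[
D\cdot F_{\{i\},\{j\},a,R\setminus a}
=\frac12\sum_{U\supset\{i,j\}}c_U\big(1-(-1)^{|U\cap a|}\big).
\]
The functions $a\mapsto(-1)^{|V\cap a|}$, for $V\subset R$, are
linearly independent. The sets $V=U\cap R$ that occur are distinct and
nonempty. This proves the second statement, and hence also the linear
independence of the $\lambda_U$. Their number is the Picard number.
\end{proof}

It follows that $\dim\CR_n=\binom n4$ and that $\W_n$ has nonempty
interior. It also follows that $\CR_5=N^1(\M_{0,5})$. So for $n\ge5$,
the space $\CR_n$ is the span of all pullbacks from $\M_{0,5}$.

\subsection{Restriction to the boundary}
A partition $[n]=P_1\sqcup\dots\sqcup P_m$ into nonempty sets gives a
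map $\nu:\M_{0,m}\to\M_{0,n}$. It attaches at the $j^{th}$ marking a
fixed rational tail carrying the markings in $P_j$, with no tail if
$|P_j|=1$. It sends the class of an F-curve to the class of the F-curve
of the induced partition of $[n]$. Hence $\nu^*$ preserves F-nefness.

\begin{lemma}\label{restriction}
We have $\nu^*\CR_n\subset\CR_m$ and $\nu^*\W_n\subset\W_m$.
\end{lemma}

\begin{proof}
Put $U'=\{j\mid P_j\cap U\ne\emptyset\}$ and
$U''=\{j\mid |P_j\cap U|\text{ is odd}\}$. We compare degrees on
F-curves using Lemma~\ref{degree lemma}. This gives
$\nu^*\kappa_U=\kappa_{U'}$ and $\nu^*\lambda_U=\lambda_{U''}$. If
$i\in P_j$, then $\nu^*\psi_{U,i}$ is $\psi_{U',j}$ when
$P_j\cap U=\{i\}$, and is zero otherwise. In particular $\nu^*H_T$ is
either $H_{T'}$ or zero.
\end{proof}

\section{F-nef divisors in $\W_n$ are effective boundaries}
\label{effective}

\subsection{The curves $\Gamma_S$}

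\begin{definition}
For a split $S$ and a divisor $D$ on $\M_{0,n}$, put
\[
\Gamma_S=\frac43\cdot\frac1{2^n}\sum_{a\subset S}\ \sum_{c\subset S^c}
F_{a,\;S\setminus a,\;c,\;S^c\setminus c},
\qquad
\Phi(D)=\sum_S(D\cdot\Gamma_S)\,\Delta_S .
\]
\end{definition}

If $D$ is F-nef, then $\Phi(D)$ is an effective boundary by
construction. The weights are chosen so that the linear operator $\Phi$
commutes with forgetful maps.

\begin{lemma}\label{commutes}
For every divisor $D$ on $\M_{0,U}$, we have
$\Phi(\pi_U^*D)=\pi_U^*\Phi(D)$.
\end{lemma}

\begin{proof}
The class $\Gamma_S$ is $\frac43$ times the expected value of
$F_{a,S\setminus a,c,S^c\setminus c}$, where $a\subset S$ and
$c\subset S^c$ are independent uniformly random subsets. The sets
$a\cap U$ and $c\cap U$ are then independent uniformly random subsets
of $S\cap U$ and $S^c\cap U$. By (3), we get
$\pi_{U*}\Gamma_S=\Gamma_{S\cap U}$ if $S$ induces a split of $U$.
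Otherwise one side contains at most one element of $U$, so some part
always misses $U$, and $\pi_{U*}\Gamma_S=0$. Therefore
\[
\Phi(\pi_U^*D)=\sum_R(D\cdot\Gamma_R)\sum_{S\text{ inducing }R}\Delta_S
=\sum_R(D\cdot\Gamma_R)\,\pi_U^*\Delta_R,
\]
where $R$ runs over the splits of $U$.
\end{proof}

\begin{proposition}\label{identity}
If $D\in\CR_n$, then $\Phi(D)\equiv D$.
\end{proposition}

\begin{proof}
By linearity and Lemma~\ref{commutes}, it is enough to treat $n=4$.
There, four of the sixteen terms of $\Gamma_S$ are nonzero, so
$\Gamma_S=\frac13[\M_{0,4}]$. As $\M_{0,4}\cong\Pro^1$ has three
boundary points, $\Phi(D)$ and $D$ have the same degree.
\end{proof}

\subsubsection{Example: $n=5$.}
Here the F-curves are the ten boundary divisors, and
$\Gamma_{12}=\frac16(\Delta_{34}+\Delta_{35}+\Delta_{45})$. Every
divisor on $\M_{0,5}$ therefore satisfies
\[
D\equiv\frac16\sum_{\{i,j\}}
\big(D\cdot(\Delta_{kl}+\Delta_{km}+\Delta_{lm})\big)\,\Delta_{ij},
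\]
where $\{k,l,m\}$ is the complement of $\{i,j\}$.

\subsection{The classes $\kappa$, $\psi_i$ and $\lambda$}
For the other generators of $\W_n$ the identity becomes an inequality,
and it points in the direction we need.

\begin{proposition}\label{inequality}
If $D\in\W_n$, then $D-\Phi(D)$ is an effective boundary.
\end{proposition}

\begin{proof}
Forgetful pullbacks of effective boundaries are effective boundaries.
By Lemma~\ref{commutes} and Proposition~\ref{identity}, we may
therefore assume that $D$ is one of $\kappa$, $\psi_i$, $\lambda$ on
$\M_{0,t}$. Let $s=|S|$ and $r=t-s$, with $i\notin S$ in the case of
$\psi_i$. Lemma~\ref{degree lemma} gives
\begin{align*}
\kappa\cdot\Gamma_S&=\tfrac43(1-2^{1-s})(1-2^{1-r}),\\
\psi_i\cdot\Gamma_S&=\tfrac43(1-2^{1-s})\,2^{1-r},\\
\lambda\cdot\Gamma_S&=\begin{cases}\frac13&\text{if $s$ is even,}\\
0&\text{if $s$ is odd.}\end{cases}
\end{align*}
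It remains to see that these numbers are at most the coefficients of
$\Delta_S$ in \eqref{kappa}, \eqref{psi} and \eqref{lambda},
respectively. This is done in Lemma~\ref{numerical}.
\end{proof}

\begin{lemma}\label{numerical}
For all integers $s,r\ge2$,
\begin{align}
\frac{(s-1)(r-1)}{s+r-1}&\ge\frac43(1-2^{1-s})(1-2^{1-r}),\label{in1}\\
\frac{s(s-1)}{(s+r-1)(s+r-2)}&\ge\frac43(1-2^{1-s})\,2^{1-r},\label{in2}\\
\frac{sr}{4(s+r-1)}&\ge\frac13.\label{in3}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{in1} we may assume $r\le s$. The left side increases with
each variable.

\textit{Case 1: $r=2$.} For $s=2,3,4$ the inequality reads
$\frac13\ge\frac13$, $\frac12\ge\frac12$ and $\frac35\ge\frac7{12}$.
For $s\ge5$ the left side is at least $\frac23$, and the right side is
less than $\frac23$.

\textit{Case 2: $r=3$.} For $s=3$ it reads $\frac45\ge\frac34$. For
$s\ge4$ the left side is at least $1$, and the right side is less
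than $1$.

\textit{Case 3: $r\ge4$.} For $s=r=4$ it reads
$\frac97\ge\frac{49}{48}$. Otherwise the left side is at least
$\frac32$, and the right side is less than $\frac43$.

For $r=2$, inequality \eqref{in2} is the same as \eqref{in1}. Replacing
$r$ by $r+1$ halves the right side of \eqref{in2} and multiplies the
left side by $\frac{s+r-2}{s+r}\ge\frac12$. So \eqref{in2} follows by
induction on $r$.

Finally, put $t=s+r\ge4$. Then $sr\ge2(t-2)\ge\frac43(t-1)$, which is
\eqref{in3}.
\end{proof}

\section{Nefness and ampleness}\label{nefsection}

\begin{theorem}\label{main}
Let $n\ge4$, and let $D\in\W_n$; for instance, let $D$ be any linear
combination of the $H_T$. Then $D$ is nef if and only if it has
nonnegative degree on every F-curve. It is ample if and only if it has
positive degree on every F-curve.
\end{theorem}

\begin{proof}
Both conditions are clearly necessary. Suppose that $D$ is F-nef. We
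prove that it is nef by induction on $n$, the case $n=4$ being trivial.
By Proposition~\ref{inequality},
\[
D=\Phi(D)+\big(D-\Phi(D)\big)
\]
is a sum of two effective boundaries. Hence $D\cdot C\ge0$ for every
irreducible curve $C$ not contained in the boundary.

Now consider a boundary divisor
$\Delta_S\cong\M_{0,|S|+1}\times\M_{0,|S^c|+1}$. Both factors are
smooth rational projective varieties, so
\[
D|_{\Delta_S}\equiv p_1^*\nu_1^*D+p_2^*\nu_2^*D,
\]
where $p_1,p_2$ are the projections and $\nu_1,\nu_2$ are attaching
maps. The divisors $\nu_j^*D$ are F-nef, and they lie in the
corresponding cones $\W_m$ by Lemma~\ref{restriction}. By induction
they are nef. (A factor $\M_{0,3}$ is a point and contributes nothing.)
Thus $D|_{\Delta_S}$ is nef for every $S$, and so $D$ is nef.

The product of all the cross-ratio maps is a closed embedding
\cite{GHP}, so $H=\sum_T H_T$ is ample. Suppose that $D$ is positive on
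the finitely many F-curve classes. Then $D-\varepsilon H$ is F-nef for
small $\varepsilon>0$. It lies in $\W_n$, because $-H\in\CR_n$. Hence
it is nef, and $D$ is ample.
\end{proof}

Dually, we obtain all the homogeneous linear inequalities satisfied by
the degrees of the cross-ratios in a complete one-parameter family.

\begin{corollary}\label{degrees}
For a curve $C\subset\M_{0,n}$, let
$h(C)=(H_T\cdot C)_T\in\R^{\binom n4}$. The cone generated by the
vectors $h(C)$ is generated by the vectors $h(F_{a,b,c,d})$. Its
extremal rays are in bijection with the partitions of $[n]$ into four
nonempty parts.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, a linear form that is nonnegative on all the
$h(F_{a,b,c,d})$ is nonnegative on every $h(C)$. The first statement
follows by Farkas' lemma.

Let $P$ and $Q$ be partitions into four nonempty parts, and suppose
that every rainbow set for $Q$ is rainbow for $P$. Two markings in
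different parts of $Q$ lie in a common rainbow set, so they are in
different parts of $P$. Thus $P$ refines $Q$, which forces $P=Q$. So
the support of one generator never contains the support of another.
Since the generators have nonnegative entries, they span distinct
extremal rays.
\end{proof}

The next corollary applies to any product $f$ of forgetful maps
$\pi_U$ and Kapranov maps $\M_{0,n}\to\M_{0,U}\to\Pro^{|U|-3}$. Indeed,
suitable ample classes on their targets pull back to
$\sum_{T\subset U}H_T$ and to $\psi_{U,i}$ \cite{Kap}.

\begin{corollary}\label{contractions}
Let $f:\M_{0,n}\to X$ be a morphism to a projective variety such that
$f^*A\in\W_n$ for some ample class $A$. Let $g=\prod_j\pi_{U_j}$ be a
product of forgetful maps. The following are equivalent:
\begin{enumerate}
\item[(i)] $g$ contracts every curve contracted by $f$;
\item[(ii)] $g$ contracts every F-curve contracted by $f$.
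\end{enumerate}
In particular, $f$ is finite if and only if it contracts no F-curve.
Two products of forgetful maps have the same Stein factorization if and
only if they contract the same F-curves.
\end{corollary}

\begin{proof}
Assume (ii). The class $G=\sum_j\sum_{T\subset U_j}H_T$ is the pullback
of an ample class under $g$. For $m\gg0$ the divisor $mf^*A-G$ is
F-nef. It lies in $\W_n$, so it is nef. If $f$ contracts $C$, it
follows that $G\cdot C\le0$, and so $g$ contracts $C$. This proves (i),
and the converse is trivial.

For the statement on finiteness, take $g$ to be the identity. The last
statement holds because a contraction onto a normal projective variety
is determined by the curves it contracts.
\end{proof}

\section{Further results}\label{further}

\subsection{Divisors with one negative coefficient}
In this case the nef divisors define morphisms. We find a boundary
expression that avoids a given zero-dimensional stratum, in the manner
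of Fedorchuk's criteria \cite{Fed}.

\begin{proposition}\label{free}
Let $D=\sum c_TH_T$ be F-nef, with integer coefficients of which at
most one is negative. Then $|2D|$ is base point free.
\end{proposition}

\begin{proof}
Choose $T_0$ such that $c_T\ge0$ for all $T\ne T_0$. Let $\tau$ be a
trivalent tree with leaves $[n]$. It induces one of the three splits on
each four-element set $T$. Let $E_T$ be the pullback of the sum of the
other two boundary points of $\M_{0,T}$. Then $E_\tau=\sum c_TE_T$ is
linearly equivalent to $2D$. The coefficient of $\Delta_S$ in $E_\tau$
is $\sum_{T\in\mathcal A}c_T$, where $\mathcal A$ consists of those $T$
on which $S$ induces a split different from that of $\tau$. This
coefficient is zero if $S$ is given by an edge of $\tau$.

We claim that it is always nonnegative. This is clear if
$T_0\notin\mathcal A$. Otherwise, choose an edge of $\tau$ whose split
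$R$ induces a split of $T_0$. The splits $R$ and $S$ cut $[n]$ into
four parts, for which $T_0$ is rainbow. Let $F$ be the corresponding
F-curve. On any rainbow set, $R$ and $S$ induce different splits, so
every rainbow set belongs to $\mathcal A$. The other members of
$\mathcal A$ have nonnegative coefficients. Hence
$\sum_{T\in\mathcal A}c_T\ge D\cdot F\ge0$.

Given a point of $\M_{0,n}$, choose $\tau$ refining its dual tree. Then
$E_\tau$ is an effective divisor in $|2D|$ that misses the point.
\end{proof}

\subsection{Divisors from triangulated $3$-manifolds}
Let $\mathcal K$ be a collection of four-element subsets of $[n]$ such
that every triple lies in an even number of its members. For example,
$\mathcal K$ may be the set of tetrahedra of a triangulated closed
$3$-manifold with vertex set $[n]$. For $T_0\in\mathcal K$, put
\[
D(\mathcal K,T_0)=\sum_{T\in\mathcal K\setminus\{T_0\}}H_T\;-\;H_{T_0}.
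\]

\begin{proposition}\label{sperner}
The linear system $|2D(\mathcal K,T_0)|$ is base point free.
\end{proposition}

\begin{proof}
We use the parity argument of Sperner's lemma. Fix a partition
$\{a,b,c,d\}$, and count the pairs consisting of a member
$T\in\mathcal K$ and a triple in $T$ that meets each of $a$, $b$ and
$c$. The total is even by hypothesis. A rainbow member contributes $1$,
and any other member contributes $0$ or $2$. So if $T_0$ is rainbow,
then some other member is rainbow too. Thus $D(\mathcal K,T_0)$ is
F-nef, and Proposition~\ref{free} applies.
\end{proof}

If $\mathcal K$ is the boundary of the $4$-simplex and
$T_0=\{1,2,3,4\}$, then $D(\mathcal K,T_0)\equiv2\psi_5$, and we
recover Kapranov's map $\M_{0,5}\to\Pro^2$. We now consider another
triangulation of the $3$-sphere.

\begin{proposition}
Let $n=p+q$ with $p,q\ge4$, and arrange the markings in two cycles of
lengths $p$ and $q$. Let $\mathcal K$ consist of the sets $e\cup e'$,
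where $e$ is an edge of the first cycle and $e'$ is an edge of the
second. Then for any $T_0\in\mathcal K$, the divisor
$D=D(\mathcal K,T_0)$ spans an extremal ray of $\Nef(\M_{0,n})$ that
does not lie in $\GC$.
\end{proposition}

\begin{proof}
Every triple lies in zero or two members of $\mathcal K$, so $D$ is
nef. Suppose that $D=D'+D''$ with $D'$ and $D''$ nef. Then $D'$ has
degree zero on every F-curve on which $D$ does.

If $i,j$ are nonadjacent markings on the same cycle, then no member of
$\mathcal K$ contains both. Applying Lemma~\ref{basis} to $D$ and then
to $D'$, we see that $D'$ involves no $\lambda_U$ with
$U\supset\{i,j\}$. The cycles contain no triangles, so the only
remaining sets $U$ are the members of $\mathcal K$. Thus
$D'=\sum_{T\in\mathcal K}c_TH_T$.

Write $T_0=e_0\cup e_0'$, and let $T=e\cup e'$ be another member. We
find a partition $\{a,b,c,d\}$ for which $T_0$ and $T$ are the only
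rainbow members of $\mathcal K$. By symmetry we may assume
$e'\ne e_0'$. We cut both cycles into arcs and assign each arc to a
part.

\textit{Case 1: $e=e_0$.} Cut the first cycle at $e_0$ and two other
edges, and assign the arcs to $a,b,c$ so that $e_0$ joins $a$ to $b$.
Cut the second cycle at $e_0'$ and $e'$, and assign the arcs to $c$
and $d$.

\textit{Case 2: $e\ne e_0$.} Cut the first cycle at $e_0$, $e$ and one
other edge, and assign the arcs so that these three edges join $a$ to
$b$, $b$ to $c$, and $c$ to $a$. Cut the second cycle at $e_0'$, $e'$
and one other edge, and assign the arcs so that these three edges join
$c$ to $d$, $d$ to $a$, and $a$ to $c$.

In both cases the partition has the required property. So $D$ has
degree zero on its F-curve, and therefore $c_T+c_{T_0}=0$. Hence $D'$
is proportional to $D$, and $D$ is extremal.

If $D$ were in $\GC$, then by extremality it would be a positive
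multiple of a single $L_{\x}$, where $x_i\ge0$ and $\sum x_i=2$. By
\cite[Lemma 2.2]{AS}, $L_{\x}$ has degree zero on any F-curve with a
part of weight at least $1$. Let $e_1,e_2$ be the two edges adjacent to
$e_0$; they are disjoint since $p\ge4$. Let $v_1,v_2$ be distinct
markings on the second cycle. For $k=1,2$, the divisor $D$ has degree
$2$ on the F-curve whose parts are the three singletons in
$e_k\cup\{v_k\}$ and the rest of $[n]$. So each of these two disjoint
triples has weight greater than $1$, which is impossible.
\end{proof}

\subsection{Comparison with log canonical divisors}\label{lc}
Let $D\in\CR_n$ be F-nef and nonzero. Its symmetrization is a positive
multiple of
\[
H\equiv\frac13\sum_S\binom{|S|}2\binom{|S^c|}2\Delta_S .
\]
The symmetric boundary expression of a symmetric class is unique. For
$H$, the ratio of the coefficients at $|S|=\lfloor n/2\rfloor$ and at
$|S|=4$ has order $n^2$. On the other hand,
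$K+\sum a_S\Delta_S=\kappa-\sum(1-a_S)\Delta_S$. If $0\le a_S\le1$,
then \eqref{kappa} shows that the same ratio for its symmetrization is
$O(n)$, uniformly in the $a_S$. So for large $n$, no positive multiple
of $D$ has this form.

\subsection{Positive genus}
Let $\varphi:\M_{0,g+n}\to\M_{g,n}$ attach a fixed pointed rational
curve with one node at each of $g$ markings. Assume that the
characteristic is not $2$. By \cite[Theorem 0.3]{GKM}, a divisor $D$ on
$\M_{g,n}$ is nef if it is nonnegative on the one-dimensional strata
and $\varphi^*D$ is nef.

\begin{corollary}
Let $D$ be a linear combination of divisors on $\M_{g,n}$ pulled back
along forgetful maps to spaces $\M_{g,k}$ with $g+k\le5$. In
characteristic different from $2$, the divisor $D$ is nef if and only
if it is nonnegative on the one-dimensional strata.
\end{corollary}

\begin{proof}
The composition of $\varphi$ with such a forgetful map is constant or
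factors through a forgetful map to $\M_{0,g+k}$. Hence
$\varphi^*D\in\CR_{g+n}$. If $D$ is nonnegative on the one-dimensional
strata, then $\varphi^*D$ is F-nef, and so it is nef by
Theorem~\ref{main}.
\end{proof}

\section*{Concluding remarks}

The spans of the pullbacks from $\M_{0,k}$, for $k=4,5,\dots$, form a
filtration of $N^1(\M_{0,n})$. Theorem~\ref{main} shows that the
F-conjecture holds on the $k^{th}$ step for all $n$ when $k\le5$. By
\cite{Ale0} this is false for large $k$, and by \cite{Alep} it is false
for $k=17$ in characteristic $7$. We do not know where the transition
occurs. Our proof stops at $k=5$ because $\Phi$ is not the identity on
$N^1(\M_{0,6})$, so it does not allow negative multiples of $\lambda_U$
with $|U|\ge6$.

\begin{question}
Is every F-nef linear combination of pullbacks from $\M_{0,6}$ nef, for
all $n$?
\end{question}

The proof of Proposition~\ref{free} chooses an edge of the tree adapted
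to the negative term, and it does not extend directly to several such
terms.

\begin{question}
Is every nef cross-ratio divisor with rational coefficients semiample?
\end{question}

\end{document}
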